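\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}
\newcommand{\G}{\mathscr G}
\newcommand{\sC}{\mathscr C}
\newcommand{\sL}{\mathscr L}
\newcommand{\tL}{\widetilde{\mathscr L}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\vac}{|0\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ot}{\otimes}
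\newcommand{\op}{\oplus}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Critical-level generic modules over $A(2k,2\ell)^{(4)}$]{Critical-level generic highest weight modules over the twisted affine Lie superalgebras $A(2k,2\ell)^{(4)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the character of a simple module with generic highest weight of critical level over $A(2k,2\ell)^{(4)}$, the last series of symmetrizable affine Lie superalgebras for which it was not known. The Kac--Kazhdan formula is false for this series: it has to be multiplied by $\prod_{n\geq0}(1-e^{-(4n+2)\delta})^{-1}$. We prove that the corresponding subcategory of the category $\cO$ is equivalent to a category of graded modules over a polynomial algebra, some of whose commuting generators are odd. This also gives the singular vectors, the submodules and the Jantzen filtration of a generic Verma module of critical level.
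\end{abstract}

\maketitle

\section{Introduction}
In 1979, Kac and Kazhdan \cite{KK} conjectured a character formula for the simple highest weight module $L(\lam)$ over an affine Lie algebra when $\lam$ is a generic weight of critical level. It says that one only has to erase the factors of the imaginary roots from the character of the Verma module $M(\lam)$. The conjecture has been proved by several methods; see \cite{W}, \cite{H}, \cite{GW} and \cite{FF}, \cite{Ar} for untwisted types and \cite{Ku}, \cite{Sz} for the general case.

The roots of a symmetrizable affine Lie superalgebra $\fg$ are either imaginary, that is, nonzero multiples of a root $\delta$, or real. In this setting the Kac--Kazhdan formula reads
\begin{equation}\label{KKformula}
\ch L(\lam)=e^\lam\,\Pi,\qquad
\Pi:=\frac{\prod_{\alpha>0\ {\rm real,\ odd}}(1+e^{-\alpha})}{\prod_{\alpha>0\ {\rm real,\ even}}(1-e^{-\alpha})}.
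\end{equation}
After the work \cite{IK} on untwisted type $A$, Gorelik \cite{G2} proved (\ref{KKformula}) for all symmetrizable affine Lie superalgebras except those of type $A(2k,2\ell)^{(4)}$. An analogue for the non-symmetrizable series $\mathfrak q(n)^{(2)}$ was found in \cite{GS}. Extending the results of Ku \cite{Ku}, Gorelik shows that $M(\lam)$ has the same submodule lattice and Jantzen filtration as the level-zero Verma module $V^0$ over the Heisenberg algebra generated by the imaginary root spaces.

The excluded type is the only one having odd imaginary roots, and its imaginary root spaces do not generate a Heisenberg algebra. Modulo the center, they span the direct sum of an abelian Lie algebra and the quadratic Lie superalgebra studied in \cite{KRY}. In \cite[\S1.2.3]{G2}, Gorelik expects that a similar comparison between $M(\lam)$ and $V^0$ holds for this type. She notes as a difficulty that some submodules of $V^0$ are not generated by singular vectors, and asserts the same, without proof, for $M(\lam)$.

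In this work we settle the remaining case. The simple quotient of $V^0$ is one dimensional, so the comparison with $V^0$ would lead to (\ref{KKformula}). We prove instead that, for $\fg=A(2k,2\ell)^{(4)}$ and a weight $\lam$ of critical level,
\[\ch L(\lam)=e^\lam\,\Pi\,\prod_{n\geq0}\frac1{1-e^{-(4n+2)\delta}}\quad\hbox{if and only if $\lam$ is generic.}\]
The reason is that $M(\lam)$ is governed by a \emph{different central extension} of the imaginary part of $\fg$, which does not split at the critical level. Modules over this extension have a simpler structure than $V^0$. We show that, for generic $\lam$, the modules in $\cO$ whose simple subquotients are of the form $L(\lam+n\delta)$ form a category equivalent to a category of graded modules over a polynomial algebra. In particular, the singular vectors of $M(\lam)$ form a polynomial algebra, in which the generators of odd degree are odd and yet commute with each other. Every submodule of $M(\lam)$ turns out to be generated by singular vectors, and the Jantzen filtration is the adic one. The full statement is Theorem~\ref{main}.

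We use two classical tools. The passage from $\fg$ to its imaginary part is made by semi-infinite cohomology \cite{Fe}, \cite{FGZ}, \cite{Vo}, whose connection with the critical level goes back to \cite{FF}; see \cite{KW} for the complex in the twisted super case. The imaginary part is analyzed by the $Z$-operators of Lepowsky and Wilson \cite{LW}; see \cite{AJM} for their use at the critical level over $A_1^{(1)}$. We prove what we need about both.

The paper is organized as follows. In Section~2, we describe $\fg$ and the new central extension $\tL$ of its imaginary part, and recall the Jantzen sum formula. In Section~3, we determine the graded $\tL$-modules. In Section~4, we reduce $\fg$-modules to $\tL$-modules and prove the main theorem.

\section{Preliminaries}
\subsection{Conventions}
The ground field is $\C$ and $\zeta:=\sqrt{-1}$. The parity of a homogeneous element $a$ is denoted by $|a|$, and all brackets are supercommutators. A \emph{polynomial algebra} is always commutative in the ordinary sense, even if some of its generators are odd. For a vector space $V$, we put $V((z,w)):=V[[z,w]][z^{-1},w^{-1}]$.

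\subsection{The affine Lie superalgebra $A(2k,2\ell)^{(4)}$}
Fix $k,\ell\in\Z^{\geq0}$ with $r:=k+\ell\geq1$. Suppose that $W'$ is a superspace of dimension $(2k+1|2\ell)$ with a nondegenerate even supersymmetric bilinear form $B$. Set $W:=W'\op\C v_1$, with $v_1$ odd, and extend $B$ so that $v_1$ is orthogonal to $W'$ and $B(v_1,v_1)=1$. Set
\[\G:=\mathfrak{sl}(W)\ \hbox{ if $k\neq\ell$},\qquad \G:=\mathfrak{psl}(W)\ \hbox{ if $k=\ell$}.\]
The form $(a,b):=\str(ab)$ is nondegenerate on $\G$, and the Killing form of $\G$ is $4(k-\ell)(\cdot,\cdot)$. The rule $B(au,v)+(-1)^{|a||u|}B(u,\sigma(a)v)=0$ defines an automorphism $\sigma$ of $\G$ of order $4$. Denote its $\zeta^n$-eigenspace by $\G_{[n]}$ and set
\[\fg:=\bigoplus_{n\in\Z}\G_{[n]}t^n\op\C c\op\C d,\]
where $c$ is central and
\[[at^m,bt^n]=[a,b]t^{m+n}+m\delta_{m+n,0}(a,b)c,\qquad [d,at^n]=nat^n.\]
This is the affine Lie superalgebra of type $A(2k,2\ell)^{(4)}$; see \cite{vdL} and \cite[\S3]{KRY}. Its invariant form is given by $(at^m,bt^n)=\delta_{m+n,0}(a,b)$ and $(c,d)=1$.

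Fix a Cartan subalgebra $\dot\fh$ of $\G_{[0]}=\mathfrak{osp}(W')$ and set $\fh:=\dot\fh\op\C c\op\C d$. List the nonzero weights of $W$, in any order, as $\pm\ep_1,\ldots,\pm\ep_r$. If $p(\ep_i)\in\{0,1\}$ is the parity of the corresponding weight space, then $(\ep_i,\ep_j)=\frac12(-1)^{p(\ep_i)}\delta_{i,j}$. Define $\delta\in\fh^*$ by $\delta(d)=1$ and $\delta(\dot\fh\op\C c)=0$. The imaginary roots are $n\delta$ $(n\neq0)$. The real roots have multiplicity one; they are
\begin{equation}\label{roots}
\pm\ep_i+\Z\delta,\qquad \pm\ep_i\pm\ep_j+2\Z\delta\ \ (i\neq j),\qquad \pm2\ep_i+(4\Z+2-2p(\ep_i))\delta.
\end{equation}
Extend $p$ to a homomorphism from the root lattice $Q$ to $\Z_2$ by $p(\delta)=1$. Then the root space $\fg_\alpha$ has parity $p(\alpha)$. The roots of the third kind in (\ref{roots}) are exactly the doubles of the odd roots of the first kind.

The superalgebra $\fg$ is symmetrizable contragredient with simple roots
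\[\alpha_0=\delta-\ep_1,\qquad\alpha_i=\ep_i-\ep_{i+1}\ \ (1\leq i<r),\qquad\alpha_r=\ep_r.\]
Odd reflections only change the order of the $\ep_i$'s. We write $\fg=\fn_-\op\fh\op\fn_+$ for the triangular decomposition. A root $\alpha$ is positive if $\alpha(d)>0$ or if it is a positive root of $\G_{[0]}$. Fix $\rho\in\fh^*$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$ for all $i$. As $\delta=\alpha_0+\cdots+\alpha_r$, we have $(\rho,\delta)=\sum_i(\ep_i,\ep_i)=(k-\ell)/2$. A weight $\lam$ is called \emph{critical} if $(\lam+\rho,\delta)=0$, that is,
\begin{equation}\label{critical}
\lam(c)=-(k-\ell)/2.
\end{equation}

\subsection{The imaginary part}
Choose $v_0\in W'$ of weight zero with $B(v_0,v_0)=1$. The centralizer of $\dot\fh$ in $\G$ is
\[\sC=H\op\C E\op\C E',\]
in which $H$ is the diagonal Cartan subalgebra of $\G$, and $E:v_1\mapsto v_0$, $E':v_0\mapsto v_1$ are matrix units. Define $\eta\in\sC^*$ by $\eta(E)=\eta(E')=0$ and $[h,E]=\eta(h)E$ for $h\in H$. Then $[h,E']=-\eta(h)E'$ and $\eta([\sC,\sC])=0$. Since $\sigma(E)=E'$ and $\sigma(E')=-E$, we have
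\[e_+:=E-\zeta E'\in\G_{[1]},\qquad e_-:=E+\zeta E'\in\G_{[3]}.\]
Also $H=\dot\fh\op H^-$, where $H^-:=H\cap\G_{[2]}$ has dimension $r+1-\delta_{k,\ell}$. The functional $\eta$ vanishes on $\dot\fh$ but not on $H^-$, and $y:=[e_+,e_+]$ is a nonzero element of $H^-\cap\ker\eta$. So we can write
\[H^-=\C x\op\C y\op H',\qquad\eta(x)=1,\quad\eta(H')=0.\]
The subspace $\dot\fh\op\C y\op H'$ is central in $\sC$, and
\[[x,e_\pm]=e_\mp,\qquad[e_\pm,e_\pm]=\pm y,\qquad[e_+,e_-]=0.\]
In particular, $[a,b]=0$ whenever $a\in\sC\cap\G_{[n]}$ and $b\in\sC\cap\G_{[-n]}$. These relations also show that the Killing form of $\sC$ is $-2\eta\ot\eta$.

We have $\fg_{n\delta}=(\sC\cap\G_{[n]})t^n$ for $n\neq0$. Set $\sL_\pm:=\bigoplus_{n>0}\fg_{\pm n\delta}$. Using the invariant form $\frac14\eta\ot\eta$ of $\sC$ in place of $(\cdot,\cdot)$, we define a $\Z$-graded Lie superalgebra $\tL:=\sL_-\op\C\boldsymbol1\op\sL_+$ with $\boldsymbol1$ central and
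\begin{equation}\label{newbracket}
[at^m,bt^n]:=[a,b]t^{m+n}+\frac m4\,\delta_{m+n,0}\,\eta(a)\eta(b)\boldsymbol1.
\end{equation}
For $n\in4\Z+2$ and $m\in4\Z\pm1$, put $X_n:=xt^n$, $Y_n:=yt^n$ and $\psi_m:=e_\pm t^m$. We set $Y_n:=0$ for $n\in4\Z$. The $Y_n$'s are central, and
\begin{equation}\label{Qrel}
[X_n,X_{n'}]=\frac n4\,\delta_{n+n',0}\boldsymbol1,\quad[X_n,\psi_m]=\psi_{n+m},\quad[\psi_m,\psi_{m'}]=(-1)^{(m-1)/2}Y_{m+m'}.
\end{equation}
These elements, together with $\boldsymbol1$, span a central extension of the quadratic Lie superalgebra of \cite{KRY}. The superalgebra $\tL$ is the direct sum of this extension and the even central ideal
\[\mathscr A:=\bigoplus_{0\neq n\in4\Z}\dot\fh t^n\op\bigoplus_{n\in4\Z+2}H't^n.\]
For $n\neq0$, set
\begin{equation}\label{rn}
r_n:=\begin{cases}1&n\hbox{ odd},\\ k+\ell-1-\delta_{k,\ell}&n\in4\Z+2,\\ k+\ell&n\in4\Z.\end{cases}
\end{equation}
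Thus $\dim\fg_{n\delta}=r_n+2$ for $n\in4\Z+2$, and $\dim\fg_{n\delta}=r_n$ otherwise.

\subsection{Verma modules}
We write $q:=e^{-\delta}$. As usual, $\cO$ is the category of weight modules with finite dimensional weight spaces whose weights are bounded above by finitely many weights. When a weight $\lam$ is fixed, all modules under consideration have their weights in $\lam+Q$, and the weight space of weight $\nu$ is given the parity $p(\nu-\lam)$. For $N\in\cO$ and a weight $\nu$, there is a \emph{local series} at $\nu$, that is, a finite filtration of $N$ each of whose quotients is simple or has no weights $\geq\nu$; see \cite{DGK}. Tensoring on the right with the one dimensional module of weight $n\delta$ takes $M(\lam)$ and $L(\lam)$ to $M(\lam+n\delta)$ and $L(\lam+n\delta)$. Contravariant forms and duals are taken with respect to the anti-involution of $U(\fg)$ which fixes $\fh$ and interchanges the Chevalley generators.

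Fix $\xi\in\fh^*$ with $(\xi,\gamma)\neq0$ for all roots $\gamma$, and let $M(\lam)=M^0\supset M^1\supset\cdots$ be the Jantzen filtration in the direction $\xi$. The submodule $M^1$ is maximal, and each $M^i/M^{i+1}$ has a nondegenerate contravariant form. The Shapovalov determinant formula for symmetrizable contragredient Lie superalgebras (\cite{G1}, \cite{GK}) gives the Jantzen sum formula
\begin{equation}\label{sum}
\sum_{i\geq1}\ch M^i=\sum_{(m,\gamma)}(-1)^{(m-1)p(\gamma)}\dim\fg_\gamma\,\ch M(\lam-m\gamma).
\end{equation}
Here $m$ runs over positive integers and $\gamma$ over positive roots, subject to
\begin{equation}\label{KKeq}
2(\lam+\rho,\gamma)=m(\gamma,\gamma).
\end{equation}

\begin{deft}
A critical weight $\lam$ is called \emph{generic} if (\ref{KKeq}) holds for no positive integer $m$ and positive real root $\gamma$. In this case, $\cO_\lam$ is the category of all $N\in\cO$ whose simple subquotients are of the form $L(\lam+n\delta)$, $n\in\Z$.
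\end{deft}

\begin{lem}\label{generic}
A critical weight $\lam$ is generic if and only if all simple subquotients of $M(\lam)$ are of the form $L(\lam-n\delta)$. If $\lam$ is generic, then
\begin{equation}\label{sumgeneric}
\sum_{i\geq1}\ch M^i=\ch M(\lam)\sum_{n>0}\frac{r_nq^n}{1-q^n}.
\end{equation}
\end{lem}
\begin{proof}
Assume $\lam$ is generic. Only imaginary roots contribute to (\ref{sum}). The root $n\delta$ contributes $\ch M(\lam)$ times $\dim\fg_{n\delta}\,q^n/(1-q^n)$ if $n$ is even, and $\ch M(\lam)$ times
\[\frac{q^n}{1+q^n}=\frac{q^n}{1-q^n}-\frac{2q^{2n}}{1-q^{2n}}\]
if $n$ is odd. This gives (\ref{sumgeneric}). Since all $\lam-n\delta$ are generic, (\ref{sumgeneric}) and induction on the height of $\lam-\nu$ show that $[M(\lam):L(\nu)]=0$ unless $\nu\in\lam+\Z\delta$.

Next assume (\ref{KKeq}) holds with $\gamma$ real. We change $(m,\gamma)$ as follows, preserving (\ref{KKeq}). If $\gamma/2$ is a root, replace $(m,\gamma)$ by $(2m,\gamma/2)$. Then, if $\gamma$ is an odd root in $\pm\ep_i+\Z\delta$, replace it by $\gamma+\delta$. If $\gamma$ is isotropic, take $m=1$. By (\ref{roots}), $\gamma$ is now the only positive root proportional to $\gamma$, and $\ch M(\lam-m\gamma)$ has coefficient $1$ in (\ref{sum}). If all simple subquotients of $M(\lam)$ were of the form $L(\lam-n\delta)$, the left side of (\ref{sum}) would be a power series in $q$ times $\ch M(\lam)$. This contradicts the linear independence of the Verma characters.
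\end{proof}

\section{$\Z$-graded $\tL$-modules}
Denote by $\cO(\tL)$ the category of $\Z$-graded $\tL$-modules $V=\bigoplus_jV_j$ such that $\boldsymbol1$ acts as the identity, each $V_j$ is finite dimensional of parity $j$, and $V_j=0$ for $j\gg0$. Let $\Delta(j)\in\cO(\tL)$ be the Verma module, freely generated over $U(\sL_-)$ by a vector of degree $j$ which is killed by $\sL_+$.

Let $A$ be the $\Z$-graded polynomial algebra generated by symbols $Z_m$ of degree $m$, for $m$ odd, and by a homogeneous basis of $\mathscr A$. It has $r_n$ generators of degree $n$ for each $n\neq0$. Denote by $\cO(A)$ the category of graded $A$-modules whose homogeneous spaces are finite dimensional and vanish in large degrees. Let $S$ be the quotient of $A$ by the generators of positive degree. Our goal in this section is to identify $\cO(\tL)$ with $\cO(A)$.

Let $\cF=\C[X_{-2},X_{-6},\ldots]$ be the Fock module of the Heisenberg algebra generated by the $X_n$'s. With $n$ running over the positive elements of $4\Z+2$, set
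\[\Gamma_-(z):=\exp\Big(\sum_n\frac4nX_{-n}z^n\Big),\qquad\Gamma_+(z):=\exp\Big(-\sum_n\frac4nX_nz^{-n}\Big),\]
\[\Gamma(z):=\Gamma_-(z)\Gamma_+(z),\qquad\Gamma(z,w):=\Gamma_-(z)\Gamma_-(w)\Gamma_+(z)\Gamma_+(w).\]
Up to a change of variable, $\Gamma(z)$ is the neutral fermion field of \cite{DJKM}. By (\ref{Qrel}), we have $[X_n,\Gamma(z)]=z^n\Gamma(z)$ for all $n\in4\Z+2$, and
\[\Gamma(z)\Gamma(w)=P(w/z)\,\Gamma(z,w),\qquad P(u):=\exp\Big(-\sum_n\frac4nu^n\Big)=\frac{1-u^2}{1+u^2}\in\C[[u]].\]
Note that $\Gamma(z,w)$ is even in $z$, that $\Gamma(\zeta w,w)=1$, and that
\[P(u)+P(u^{-1})=2D(u),\qquad D(u):=\sum_{j\in\Z}(-1)^ju^{2j}.\]
In terms of $\psi(z):=\sum\psi_mz^{-m}$ and $Y(z):=\sum Y_nz^{-n}$, the last two relations of (\ref{Qrel}) are
\begin{equation}\label{fields}
[X_n,\psi(z)]=z^n\psi(z),\qquad[\psi(z),\psi(w)]=\frac wz\,D(w/z)\,Y(w).
\end{equation}

\begin{lem}\label{Zlemma}
Suppose that $\Omega$ is a graded space which vanishes in large degrees, and $Z(z)=\sum_{m\ {\rm odd}}Z_mz^{-m}$, where $Z_m$ is an operator of degree $m$ on $\Omega$. Let $Y_n$ be operators of degree $n$ on $\Omega$. Then $\psi(z):=\Gamma(z)\ot Z(z)$ and $1\ot Y(w)$ satisfy the second relation of (\ref{fields}) on $\cF\ot\Omega$ if and only if
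\[Z(z)Z(w)=Z(w)Z(z)\qquad\hbox{and}\qquad Y(w)=2\zeta Z(\zeta w)Z(w).\]
\end{lem}
\begin{proof}
We have
\begin{equation}\label{psipsi}
[\psi(z),\psi(w)]=\Gamma(z,w)\ot\big(P(w/z)Z(z)Z(w)+P(z/w)Z(w)Z(z)\big).
\end{equation}
First assume the $Z_m$'s commute. The right side of (\ref{psipsi}) is then $2\frac wzD(w/z)$ times $\Gamma(z,w)\ot\frac zwZ(z)Z(w)$. The latter series is even in $z$ and maps every vector into $(\cF\ot\Omega)((z,w))$, so in the presence of $D(w/z)$ we may substitute $z=\zeta w$ in it. This gives
\[[\psi(z),\psi(w)]=\frac wz\,D(w/z)\,\big(1\ot2\zeta Z(\zeta w)Z(w)\big).\]

It remains to show that (\ref{fields}) forces the $Z_m$'s to commute. Apply (\ref{psipsi}) to $1\ot v$, take the constant term in $\cF$, and multiply by $z^2+w^2$. Since $(z^2+w^2)D(w/z)=0$, we get
\[R(z,w):=(z^2-w^2)Z(z)Z(w)v=(z^2-w^2)Z(w)Z(z)v.\]
The first expression has powers of $w$ bounded below and the second has powers of $z$ bounded below. Hence $R\in\Omega((z,w))$. Moreover, $R(w,z)=-R(z,w)$, and $R$ is odd in each variable. Therefore $R=(z^2-w^2)R'$ for a symmetric $R'\in\Omega((z,w))$. Multiplication by $z^2-w^2$ is injective on $\Omega((z))((w))$, so $Z(z)Z(w)v=R'(z,w)$ is symmetric in $z$ and $w$.
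\end{proof}

\begin{Pro}\label{Lmodules}
There is an equivalence $\cO(\tL)\simeq\cO(A)$, compatible with shifts of the grading, which takes $\Delta(0)$ to $S$.
\end{Pro}
\begin{proof}
Suppose $V\in\cO(\tL)$ and set $\Omega:=\{v\in V\mid X_nv=0\ (n>0)\}$. By \cite[Thm.~1.7.3]{FLM}, $V=\cF\ot\Omega$. The coefficients of
\[Z(z):=\Gamma_-(z)^{-1}\psi(z)\Gamma_+(z)^{-1}\]
are well defined on $V$, and they commute with all $X_n$ by (\ref{fields}). So they act on the factor $\Omega$, as do $\mathscr A$ and the $Y_n$'s, and $\psi(z)=\Gamma(z)\ot Z(z)$. By Lemma~\ref{Zlemma}, $\Omega\in\cO(A)$.

Conversely, for $\Omega\in\cO(A)$, define $\psi(z)$ and $Y(w)$ on $\cF\ot\Omega$ as in Lemma~\ref{Zlemma}. Since $Y(\zeta w)=-Y(w)$, we have $Y_n=0$ for $n\notin4\Z+2$. The $Y_n$'s commute with all the other operators and (\ref{fields}) holds, so $\cF\ot\Omega\in\cO(\tL)$. The two constructions are functorial and inverse to each other.

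For $v\in\Omega$, the series $\psi(z)v=\Gamma_-(z)Z(z)v$ has no negative powers of $z$ if and only if $Z(z)v$ has none, and then the same holds for $Y(z)v$. Thus the vectors of $V$ killed by $\sL_+$ are the vectors of $\Omega$ killed by the generators of $A$ of positive degree. So $\Delta(0)$ and $S$ represent the same functor.
\end{proof}

\section{Critical-level generic highest weight modules}
Fix a real linear functional $\ff$ on the real span of $Q$ such that $\ff(\delta)=0$ and the numbers $\ff(\ep_1)>\cdots>\ff(\ep_r)>0$ are linearly independent over $\mathbb Q$. Let $\dot\fn$ be the sum of the $\dot\fh$-weight spaces of $\G$ on which $\ff$ is positive. Set $\dot\fn_{[j]}:=\dot\fn\cap\G_{[j]}$ and
\[\fa:=\bigoplus_{\ff(\alpha)>0}\fg_\alpha,\qquad\fu_+:=\fa\cap\fn_+=\bigoplus_{j\geq0}\dot\fn_{[j]}t^j,\qquad\fu_-:=\fa\cap\fn_-=\bigoplus_{j<0}\dot\fn_{[j]}t^j.\]

\subsection{The semi-infinite complex}
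Choose a nonzero $u_\alpha\in\fg_\alpha$ for each root $\alpha$ of $\fa$. Consider the Clifford superalgebra generated by elements $\varphi_\alpha$ and $\varphi^\alpha$ of parity $p(\alpha)+1$, with
\[[\varphi^\alpha,\varphi_\beta]=\delta_{\alpha,\beta},\qquad[\varphi_\alpha,\varphi_\beta]=[\varphi^\alpha,\varphi^\beta]=0.\]
We give $\varphi_\alpha$ weight $\alpha$ and degree $-1$, and $\varphi^\alpha$ weight $-\alpha$ and degree $1$. Let $\iota$ be the linear map on $\fa$ with $\iota(u_\alpha)=\varphi_\alpha$. Let $\Lambda$ be the Fock module generated by an even vector $\vac$, of weight and degree zero, which is killed by $\varphi_\alpha$ $(\alpha>0)$ and $\varphi^\alpha$ $(\alpha<0)$. Then
\[\Lambda=\Lambda_-\ot\Lambda_+,\]
where $\Lambda_-$ and $\Lambda_+$ are the free supercommutative algebras on $\varphi_\alpha$ $(\alpha<0)$ and on $\varphi^\alpha$ $(\alpha>0)$ respectively. An operator on $\Lambda$ which supercommutes with all generators is a scalar.

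Suppose $N\in\cO$ has critical level. Set $C(N):=N\ot\Lambda$. Its weight spaces are finite dimensional and its weights are bounded above. For a root vector $b\in\fa\op\sL_-\op\sL_+$, set
\[\theta(b):=(-1)^{|b|}\sum_\alpha\iota([b,u_\alpha])\varphi^\alpha,\qquad\Theta(b):=b+\theta(b),\]
and define
\[\partial:=\sum_\alpha\Big(u_\alpha+\frac12\theta(u_\alpha)\Big)\varphi^\alpha=\sum_\alpha u_\alpha\varphi^\alpha+\frac12\sum_{\alpha,\beta}(-1)^{p(\alpha)}\iota([u_\alpha,u_\beta])\varphi^\beta\varphi^\alpha.\]
In each monomial of these sums, the factors supercommute. Given a vector, all but finitely many of the monomials contain a factor whose weight is so large that it kills this vector. So the operators are well defined on $C(N)$. The operator $\partial$ is odd, of weight zero and degree $1$.

\begin{Pro}\label{complex}
Suppose $N\in\cO$ has critical level.
\begin{itemize}
\item[(i)] The map $\Theta$ defines an action of $\tL$ on $C(N)$ in which $\boldsymbol1$ acts as the identity.
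\item[(ii)] We have $\partial^2=0$ and $[\Theta(b),\partial]=0$ for $b\in\sL_-\op\sL_+$.
\end{itemize}
\end{Pro}
\begin{proof}
We have $[\theta(b),\iota(u)]=(-1)^{|b|}\iota([b,u])$ for $u\in\fa$, and $\theta(b)$ acts on the span of the $\varphi^\alpha$'s by the dual action. Hence, putting $\theta(c):=0$, the operator $[\theta(b),\theta(b')]-\theta([b,b'])$ is a scalar. It is zero unless the weights of $b$ and $b'$ are opposite.

(i) It remains to compute this scalar for $b=at^n$ and $b'=a't^{-n}$, where $a,a'\in\sC$ and $n>0$. We have $\theta(b)\vac=0$ and
\[\theta(b')\vac=(-1)^{|b'|}\sum_{0\leq\alpha(d)<n}\iota([b',u_\alpha])\varphi^\alpha\vac.\]
For these $\alpha$, the element $[\theta(b),\varphi^\alpha]$ is zero or a multiple of $\varphi^{\alpha-n\delta}$, so it kills $\vac$. Also $\varphi_\alpha\varphi^\alpha\vac=(-1)^{p(\alpha)}\vac$. Therefore
\[[\theta(b),\theta(b')]\vac=\sum_{0\leq\alpha(d)<n}\iota([b,[b',u_\alpha]])\varphi^\alpha\vac=\sum_{j=0}^{n-1}T_j\vac,\]
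where $T_j$ is the supertrace of $\ad a\ad a'$ on $\dot\fn_{[j]}$. Since $[a,a']=0$, cyclicity of the supertrace gives $T_j=T_{j-n}$. The sequence $T_j$ thus has periods $n$ and $4$, and the scalar is $\frac n4\str_{\dot\fn}(\ad a\ad a')$.

As a $\sC$-module, $\G\simeq\dot\fn\op\sC\op\dot\fn^*$. So $2\str_{\dot\fn}(\ad a\ad a')$ is the difference of the Killing forms of $\G$ and $\sC$, namely $4(k-\ell)(a,a')+2\eta(a)\eta(a')$. On $N$, the bracket $[b,b']=n(a,a')c$ acts by the scalar given by (\ref{critical}). Altogether,
\[[\Theta(b),\Theta(b')]=-\frac{n(k-\ell)}2(a,a')+\frac n4\Big(2(k-\ell)(a,a')+\eta(a)\eta(a')\Big)=\frac n4\,\eta(a)\eta(a'),\]
which is (\ref{newbracket}).

(ii) We first note that an operator $T$ of positive degree which supercommutes with $\iota(\fa)$ is zero. Indeed, suppose $v\in N\ot\Lambda_+$ is homogeneous. By induction on its degree, $Tv$ is killed by all $\varphi_\alpha$ with $\alpha>0$, so it lies in $N\ot\Lambda_-$. As $Tv$ has positive degree, it is zero. Since $N\ot\Lambda_+$ generates $C(N)$ under $\iota(\fa)$, we get $T=0$.

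Next, we have
\[\Big[\sum_\alpha\theta(u_\alpha)\varphi^\alpha,\varphi_\beta\Big]=\theta(u_\beta)+\sum_\alpha(-1)^{(p(\alpha)+1)(p(\beta)+1)+p(\alpha)}\iota([u_\alpha,u_\beta])\varphi^\alpha=2\theta(u_\beta).\]
Hence $[\partial,\iota(u)]=\Theta(u)$ for $u\in\fa$. For a root vector $b\in\fa\op\sL_-\op\sL_+$, it follows that
\[[[\Theta(b),\partial],\iota(u)]=[\Theta(b),\Theta(u)]-[\partial,\iota([b,u])]=0,\]
and so $[\Theta(b),\partial]=0$. Finally, $[\partial^2,\iota(u)]=[\partial,\Theta(u)]=0$, and so $\partial^2=0$.
\end{proof}

\subsection{Reduction to the imaginary part}
Throughout this subsection, $\lam$ is a generic critical weight. We call $\ff(\nu-\lam)$ the \emph{$\ff$-degree} of $\nu\in\lam+Q$. It is zero if and only if $\nu\in\lam+\Z\delta$. For a space $V$ graded by $\lam+Q$, we set $V^\circ:=\bigoplus_jV_{\lam+j\delta}$, and we regard it as $\Z$-graded by $j$. Lie superalgebra homology and cohomology are always computed weight by weight.

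\begin{lem}\label{support}
Suppose $N\in\cO_\lam$. Then $H_*(\fu_-,N)$ has no weights of positive $\ff$-degree, and $H^*(\fu_+,N)$ has no weights of negative $\ff$-degree.
\end{lem}
\begin{proof}
Fix $\nu$ of positive $\ff$-degree. The space $H_*(\fu_-,N)_\nu$ is zero if $N$ has no weights $\geq\nu$. So, using a local series, it is enough to show that it vanishes for $N=L(\mu)$, where $\mu=\lam+j\delta$. We use induction on $j$, the case $j\ll0$ being trivial.

The module $M(\mu)$ is free over $U(\fu_-)$. By the PBW theorem, the weights of $M(\mu)/\fu_-M(\mu)$ are obtained from $\mu$ by adding negative roots $\gamma$ with $\ff(\gamma)\leq0$. Hence $H_*(\fu_-,M(\mu))_\nu=0$. By Lemma~\ref{generic}, the simple subquotients of the maximal submodule $K$ of $M(\mu)$ are of the form $L(\mu-n\delta)$ with $n>0$. So $H_*(\fu_-,K)_\nu=0$ by induction, and the long exact sequence gives $H_*(\fu_-,L(\mu))_\nu=0$.

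For the second assertion, use in the same way the embedding of $L(\mu)$ into the dual Verma module $M(\mu)^\vee$. This module is cofree over $U(\fu_+)$. The weights of its $\fu_+$-invariants are obtained from $\mu$ by subtracting positive roots $\gamma$ with $\ff(\gamma)\leq0$, so they have nonnegative $\ff$-degree.
\end{proof}

\begin{Pro}\label{vanishing}
Suppose $N\in\cO_\lam$. Then $H^i(C(N))^\circ=0$ and $H^i(\fu_+,N)^\circ=0$ for $i\neq0$, and the natural maps
\[(N^{\fu_+})^\circ\longrightarrow H^0(C(N))^\circ\longrightarrow(N/\fu_-N)^\circ\]
are isomorphisms. The first one is $\sL_+$-linear and the second one is $\sL_-$-linear.
\end{Pro}
\begin{proof}
Write $\partial=\partial_++\partial_-+\partial'$, where $\partial_+$ (resp. $\partial_-$) consists of the monomials involving only positive (resp. negative) roots. Then $(N\ot\Lambda_+,\partial_+)$ is the Chevalley--Eilenberg cochain complex of $\fu_+$, and $(N\ot\Lambda_-,\partial_-)$ is the chain complex of $\fu_-$, placed in nonpositive degrees. A monomial of $\partial'$ corresponds to roots $\alpha>0>\beta$. It creates $\varphi^\alpha$ and removes $\varphi_\beta$. In addition, it removes $\varphi^{\alpha+\beta}$ if $\alpha+\beta>0$, and creates $\varphi_{\alpha+\beta}$ if $\alpha+\beta<0$.

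Define the \emph{size} of a monomial in $\Lambda_\pm$ of weight $-\gamma$ to be the number of its factors plus the height of $\gamma$. By the above description,
\begin{itemize}
\item $\partial_+$ and $\partial'$ strictly increase the size of the factor in $\Lambda_+$,
\item $\partial_-$ and $\partial'$ strictly decrease the size of the factor in $\Lambda_-$.
\end{itemize}

Fix $\mu\in\lam+\Z\delta$ and filter the finite dimensional complex $C(N)_\mu$ by the size of the factor in $\Lambda_+$. The piece of size zero is the quotient complex $(N\ot\Lambda_-)_\mu$. Every other piece is a direct sum of shifted complexes $(N\ot\Lambda_-)_{\mu+\gamma}$ with $\ff(\gamma)>0$, which are acyclic by Lemma~\ref{support}. Similarly, filter by the size of the factor in $\Lambda_-$. The piece of size zero is the subcomplex $(N\ot\Lambda_+)_\mu$. Every other piece is a direct sum of shifted complexes $(N\ot\Lambda_+)_{\mu-\gamma}$ with $\ff(\gamma)>0$, which are again acyclic. So both maps
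\[(N\ot\Lambda_+)_\mu\longrightarrow C(N)_\mu\longrightarrow(N\ot\Lambda_-)_\mu\]
are quasi-isomorphisms. The first complex lives in degrees $\geq0$ and the last in degrees $\leq0$. This proves all but the last assertion.

Every class in $H^0(C(N))^\circ$ is now represented by a vector $v\ot\vac$. We have $\theta(b)\vac=0$ for $b\in\sL_+$, while for $b\in\sL_-$, the projection onto $\Lambda_-$ kills $\theta(b)\vac$. The last assertion follows.
\end{proof}

By Propositions~\ref{complex} and~\ref{vanishing}, we have an exact functor
\[F:\cO_\lam\longrightarrow\cO(\tL),\qquad F(N):=H^0(C(N))^\circ.\]
We identify $F(N)$ with the subspace $(N^{\fu_+})^\circ$ of $N$. The description of the actions of $\sL_\pm$ in Proposition~\ref{vanishing} shows that tensoring $N$ with the one dimensional module of weight $n\delta$ only shifts the grading of $F(N)$. By the PBW theorem, $(M(\mu)/\fu_-M(\mu))^\circ$ is free of rank one over $U(\sL_-)$ for $\mu\in\lam+\Z\delta$. Hence
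\begin{equation}\label{FVerma}
F(M(\lam+j\delta))=\Delta(j).
\end{equation}

\begin{lem}\label{cohomology}
For $N\in\cO_\lam$ and $i\geq0$, we have $H^i(\fn_+,N)^\circ\simeq H^i(\sL_+,F(N))$ as graded spaces. Moreover, $(N^{\fn_+})^\circ=F(N)^{\sL_+}$ as subspaces of $N$.
\end{lem}
\begin{proof}
Set $\fq:=\sL_+\op\fu_+$, and consider the Hochschild--Serre spectral sequence of the ideal $\fu_+$ of $\fq$. By Lemma~\ref{support} and Proposition~\ref{vanishing}, $H^*(\fq,N)$ has no weights of negative $\ff$-degree, and $H^i(\fq,N)^\circ\simeq H^i(\sL_+,F(N))$.

Next consider the spectral sequence of the subalgebra $\fq$ of $\fn_+$ in a weight $\mu\in\lam+\Z\delta$. Its first page consists of the spaces $H^*(\fq,\Hom(\bigwedge^j(\fn_+/\fq),N))_\mu$. For $j>0$, every weight $\gamma$ of $\bigwedge^j(\fn_+/\fq)$ satisfies $\ff(\gamma)<0$, and so $H^*(\fq,N)_{\mu+\gamma}=0$. Only finitely many $\gamma$ contribute to the cochains of weight $\mu$. Filtering $\bigwedge^j(\fn_+/\fq)$ by the height of its weights, we see that all terms with $j>0$ vanish. So the restriction $H^i(\fn_+,N)^\circ\to H^i(\fq,N)^\circ$ is bijective.
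\end{proof}

\begin{Pro}\label{equivalence}
The functor $F:\cO_\lam\to\cO(\tL)$ is an equivalence.
\end{Pro}
\begin{proof}
A vector of maximal weight in a nonzero $N\in\cO_\lam$ lies in $F(N)$. So the exact functor $F$ kills no nonzero module, and it is faithful. We continue in three steps.

\medskip\noindent{\bf Step 1.} \emph{Every submodule $V$ of $F(N)$ is of the form $F(N')$ for a submodule $N'$ of $N$.} Let $N'$ be the sum of all submodules $N''$ of $N$ with $F(N'')\subset V$. Then $F(N')\subset V$. Replacing $N$ by $N/N'$, we may assume $N'=0$, and we have to show that $V=0$. Otherwise, pick a nonzero $v\in V$ of maximal degree, say of weight $\mu$. By Lemma~\ref{cohomology}, $v$ is killed by $\fn_+$, so $U(\fg)v$ is a quotient of $M(\mu)$. By (\ref{FVerma}) and exactness, $F(U(\fg)v)$ is generated by $v$. So it lies in $V$, which contradicts $N'=0$.

\medskip\noindent{\bf Step 2.} \emph{$F$ is full.} By Step~1, the graph of a homomorphism $F(N_1)\to F(N_2)$ is $F(N')$ for a submodule $N'$ of $N_1\op N_2$. The projection $N'\to N_1$ is bijective, since its kernel and cokernel are killed by $F$. So $N'$ is the graph of the required homomorphism.

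\medskip\noindent{\bf Step 3.} \emph{$F$ is essentially surjective.} For $\mu=\lam+j\delta$ and $N\in\cO_\lam$, Frobenius reciprocity gives
\[\Ext^1_{\cO_\lam}(M(\mu),N)=H^1(\fn_+,N)_\mu,\qquad\Ext^1_{\cO(\tL)}(\Delta(j),F(N))=H^1(\sL_+,F(N))_j.\]
By Lemma~\ref{cohomology}, these spaces have the same finite dimension. The map between them induced by $F$ is injective because $F$ is fully faithful, so it is bijective. By induction, every module having a finite filtration with quotients $\Delta(j)$ is in the essential image of $F$. A finitely generated $V\in\cO(\tL)$ is a quotient of the module induced from a finite dimensional graded $\sL_+$-submodule of $V$, and this induced module has such a filtration. So $V$ is in the essential image, by Step~1.

For an arbitrary $V\in\cO(\tL)$, let $V(i)$ be the submodule generated by the homogeneous spaces of degree $\geq-i$. The chain $V(0)\subset V(1)\subset\cdots$ is the image under $F$ of a chain $N(0)\subset N(1)\subset\cdots$. All singular vectors of $N(i)/N(i-1)$ have weights $\leq\lam-i\delta$, and hence so do all its weight vectors. Thus each weight space of the chain stabilizes, $N:=\bigcup_iN(i)$ lies in $\cO_\lam$, and $F(N)\simeq V$.
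\end{proof}

\subsection{The main theorem}
Let $v_\lam$ be the canonical generator of $M(\lam)$ and set
\[S(\lam):=\{u\in U(\fn_-)\mid\fn_+uv_\lam=0\}.\]

\begin{Thm}\label{main}
Suppose that $\fg$ is of type $A(2k,2\ell)^{(4)}$ and $\lam$ is a critical weight. Recall $\Pi$ from (\ref{KKformula}) and $r_n$ from (\ref{rn}).
\begin{itemize}
\item[(i)] Coefficientwise, we have
\[\ch L(\lam)\leq e^\lam\,\Pi\,\prod_{n\geq0}(1-q^{4n+2})^{-1},\]
with equality if and only if $\lam$ is generic. In particular, the Kac--Kazhdan formula (\ref{KKformula}) fails for every generic $\lam$.
\end{itemize}
Assume moreover that $\lam$ is generic.
\begin{itemize}
\item[(ii)] There is an equivalence $\cO_\lam\simeq\cO(A)$ which takes $M(\lam)$ to $S$ and $L(\lam)$ to $\C$.
\item[(iii)] $S(\lam)$ is a subalgebra of $U(\fn_-)$. It is a polynomial algebra with $r_n$ generators of weight $-n\delta$ and parity $n$, for each $n>0$. Moreover, $U(\fn_-)$ is a free right $S(\lam)$-module.
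\item[(iv)] The map $I\mapsto U(\fn_-)Iv_\lam$ is an isomorphism from the lattice of graded ideals of $S(\lam)$ onto the lattice of submodules of $M(\lam)$. In particular, every submodule of $M(\lam)$ is generated by singular vectors.
\item[(v)] The Jantzen filtration is given by $M^i=U(\fn_-)\mathfrak m^iv_\lam$, where $\mathfrak m$ is the augmentation ideal of $S(\lam)$.
\end{itemize}
\end{Thm}
\begin{proof}
Until the last paragraph, we assume $\lam$ is generic. Part (ii) follows from Propositions~\ref{Lmodules} and~\ref{equivalence} together with (\ref{FVerma}).

All singular vectors of $M(\lam)$ have weights in $\lam+\Z\delta$. So $u\mapsto(u'v_\lam\mapsto u'uv_\lam)$ identifies $S(\lam)$ with $\bigoplus_n\Hom_\fg(M(\lam-n\delta),M(\lam))$, and the product in $U(\fn_-)$ corresponds to composition in the opposite order. Our equivalence is compatible with shifts, so this algebra is isomorphic to the algebra $S$ of all graded endomorphisms of the $A$-module $S$. A graded ideal $I$ of $S$ is the sum of the images of the endomorphisms given by its homogeneous elements. Hence it corresponds to the submodule $U(\fn_-)Iv_\lam$. This proves (iv) and all of (iii) except freeness.

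By (ii), we have $[M(\lam):L(\lam-n\delta)]=\dim S_{-n}$, that is,
\begin{equation}\label{factor}
\ch M(\lam)=\ch L(\lam)\,\ch S,\qquad\ch S=\prod_{n>0}(1-q^n)^{-r_n}.
\end{equation}
By (iv), $U(\fn_-)/U(\fn_-)\mathfrak m\simeq L(\lam)$. So lifts of a weight basis of $L(\lam)$ generate $U(\fn_-)$ as a right $S(\lam)$-module, and by (\ref{factor}) they generate it freely. Also, using $1+q^n=(1-q^{2n})/(1-q^n)$ for odd $n$, we have
\begin{equation}\label{Vermachar}
\ch M(\lam)=e^\lam\,\Pi\prod_{n>0\ {\rm odd}}(1+q^n)\prod_{n>0\ {\rm even}}(1-q^n)^{-\dim\fg_{n\delta}}=e^\lam\,\Pi\,\ch S\prod_{n\geq0}(1-q^{4n+2})^{-1}.
\end{equation}
Comparing with (\ref{factor}), we get the equality in (i).

To prove (v), let $J_i$ be the ideal corresponding to $M^i$ and set $N:=M^i/M^{i+1}$. By (iv), $N=N^{\fn_+}+\fn_-N$. The contravariant form of $N$ is nondegenerate and makes $N^{\fn_+}$ orthogonal to $\fn_-N$. So $N^{\fn_+}\cap\fn_-N=0$. It follows that each singular weight vector of $N$ generates a simple module, and $N$ is completely reducible. By (ii), $\mathfrak mJ_i\subset J_{i+1}$, and hence $\mathfrak m^i\subset J_i$ for all $i$. On the other hand, counting each monomial of $S$ as many times as it has factors, we get
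\[\sum_{i\geq1}\ch\mathfrak m^i=\ch S\sum_{n>0}\frac{r_nq^n}{1-q^n}=\sum_{i\geq1}\ch J_i.\]
Here the second equality follows from (\ref{sumgeneric}), (\ref{factor}) and $\ch M^i=\ch L(\lam)\ch J_i$. Therefore $J_i=\mathfrak m^i$.

Finally, let $\lam$ be any critical weight. The dimension of $L(\lam)_{\lam-\nu}$ is the rank of a Shapovalov matrix, whose entries are polynomials in $\lam$. The generic weights form the complement of countably many proper affine subspaces of the critical hyperplane, so they are Zariski dense in it. This gives the inequality in (i). If equality holds, then (\ref{Vermachar}) gives $\ch M(\lam)=\sum_n\dim S_{-n}\ch L(\lam-n\delta)$, and $\lam$ is generic by Lemma~\ref{generic}.
\end{proof}

\begin{rem}
The projection $M(\lam)^\circ\to(M(\lam)/\fu_-M(\lam))^\circ\simeq U(\sL_-)$ is the map ${\rm HC}_+$ of \cite{Ku}, \cite{G2}. So the comparison of submodules expected in \cite[\S1.2.3]{G2} holds once $V^0$ is replaced by $\Delta(0)$. The two modules first differ in degree $-2$. If $v$ is the generator, then $X_{-2}v$ lies in the maximal submodule of $V^0$, whereas $X_2X_{-2}v=\frac12v$ in $\Delta(0)$.

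This difference can be checked by hand for $A(2,0)^{(4)}$. This superalgebra has Cartan matrix $\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$, and its negative Chevalley generators are $f_0$, which is odd, and $f_1$, which is even. For a generic critical $\lam$, applying the positive generators shows that the images of
\[f_0^2f_1^2v_\lam,\qquad f_0f_1^2f_0v_\lam,\qquad f_1f_0f_1f_0v_\lam,\qquad f_1^2f_0^2v_\lam\]
in $L(\lam)_{\lam-2\delta}$ are linearly independent. Theorem~\ref{main} gives dimension $4$ for this weight space, while (\ref{KKformula}) would give $3$.
\end{rem}

\end{document}
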